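\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{palatino}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}

\newcommand{\dfn}[1]{{\em #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator\tb{tb}
\DeclareMathOperator\tbb{\overline{\tb}}
\DeclareMathOperator\rot{rot}

\begin{document}

\title{Greater-sloped cable links and pairs of bypasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chatterjee, Etnyre, Min, and Rodewald that classifies Legendrian $(np,nq)$-cable links of an arbitrary knot type $K$ when $q/p$ exceeds the ceiling of the width of $K$. It yields their stabilized links that agree component by component without being Legendrian isotopic. We find the underlying knot of a cable link by destabilizing a knot in the link complement. An intersection count for two disjoint bypasses shows that the outcome does not depend on any choices. For $q/p\geq\tbb(K)+1$ no earlier result on Legendrian cables is used. For the remaining slopes one step is quoted from the published classification of cable knots, and we show that the theorem is equivalent to this step.
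\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Cabling is one of the few operations whose effect on Legendrian knots can be described completely. Etnyre and Honda \cite{EH05} treated cables of knot types that are Legendrian simple and uniformly thick, and Chakraborty, Etnyre, and Min \cite{CEM} removed both hypotheses for cables of large slope. For links, Ding and Geiges \cite{DG07} classified the unknot together with one of its cables, and Dalton, Etnyre, and Traynor \cite{DET} classified torus links and the cable links of simple, uniformly thick knot types. Chatterjee, Etnyre, Min, and Rodewald \cite{CEMR} then classified the cable links of large slope of every knot type.

The purpose of this paper is to give a simpler proof of that last classification. In particular we recover its most surprising consequence.

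\begin{theorem}[{\cite[Theorem~1.1]{CEMR}}]\label{thm:examples}
For every $m$ there are smoothly isotopic two-component Legendrian links $\Lambda$ and $\Lambda'$ such that every component has been stabilized at least $m$ times with each sign, corresponding components are Legendrian isotopic, and $\Lambda$ is not Legendrian isotopic to $\Lambda'$.
\end{theorem}

\begin{remark}
Examples without stabilizations were found earlier by Jordan and Traynor \cite{JT}, using generating families.
\end{remark}

We now fix our conventions. Knots and links are oriented and lie in $(S^3,\xi_{std})$, and the components of a link are labeled. We write $\mathcal{L}(K)$ for the set of Legendrian isotopy classes in a knot or link type $K$, and $S_\pm$ for the two stabilizations. On the boundary of a solid torus, the class $p\lambda+q\mu$ has slope $q/p$, where $\lambda$ is the Seifert longitude and $\mu$ is the meridian. The link $K_{n(p,q)}$ consists of $n$ parallel curves in this class on the boundary of a solid torus in the knot type $K$. The \dfn{width} $w(K)$ is the supremum of the dividing slopes of solid tori with convex boundary in the knot type $K$. It satisfies $\tbb(K)\leq w(K)\leq\tbb(K)+1$, where $\tbb(K)$ is the maximal Thurston--Bennequin invariant. Throughout the paper $n,p\geq1$, the integers $p$ and $q$ are relatively prime, and
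\[
  q/p>\lceil w(K)\rceil .
\]
Following \cite{CEMR}, we call such cables \dfn{greater-sloped}.

%----------------------------------------------------------
\subsection{Greater-sloped cables}
%----------------------------------------------------------
For $L\in\mathcal{L}(K)$, the \dfn{standard cable} $L_{n(p,q)}$ consists of $n$ ruling curves of slope $q/p$ on the boundary of a standard neighborhood of $L$. We write $L_{(p,q)}$ when $n=1$. Given $a,b\in\Z_{\geq0}^n$, let $L(a,b)$ be the result of applying $S_+^{a_i}S_-^{b_i}$ to the $i$th component of $L_{n(p,q)}$ for each $i$. The \dfn{cone} $C(\cdot)$ of a Legendrian knot or link consists of it and all its iterated stabilizations, so $C(L_{n(p,q)})$ is the set of all $L(a,b)$. The next lemma collects known properties of these links \cite{CEM,DET}, which we reprove below.

\begin{lemma}\label{lem:standard}
Let $L\in\mathcal{L}(K)$ and $\mathbf{p}=(p,\ldots,p)$.
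\begin{enumerate}
\item Every permutation of the components of $L_{n(p,q)}$ is realized by a Legendrian isotopy. The $i$th component $\Lambda_i$ of $L(a,b)$ satisfies
\begin{equation}\label{eq:invariants}
  \tb(\Lambda_i)=pq-q+p\tb(L)-a_i-b_i,\qquad \rot(\Lambda_i)=p\rot(L)+a_i-b_i.
\end{equation}
\item $(S_+L)(a,b)=L(a+\mathbf{p},b)$ and $(S_-L)(a,b)=L(a,b+\mathbf{p})$.
\end{enumerate}
\end{lemma}

Here is the classification, which is stated in \cite{CEMR} for $n>1$.

\begin{theorem}[{\cite[Theorem~1.7]{CEMR}}]\label{thm:main}
Let $K$ be any knot type and $q/p>\lceil w(K)\rceil$.
\begin{enumerate}
\item $\mathcal{L}(K_{n(p,q)})$ is the union of the cones $C(L_{n(p,q)})$ over the non-destabilizable $L\in\mathcal{L}(K)$.
\item Within one cone $C(L_{n(p,q)})$, a link is determined by the classical invariants of its components.
\item Two links in the link type $K_{n(p,q)}$ are Legendrian isotopic exactly when they lie in a common cone $C(L_{n(p,q)})$ and their components have the same classical invariants.
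\item For $L,L'\in\mathcal{L}(K)$,
\[
  C(L_{n(p,q)})\cap C(L'_{n(p,q)})=\bigcup_{L''\in C(L)\cap C(L')}C(L''_{n(p,q)}).
\]
\end{enumerate}
Moreover, for each link in $\mathcal{L}(K_{n(p,q)})$, every permutation of the components that preserves their classical invariants is realized by a Legendrian isotopy.
\end{theorem}

We deduce this from a normal form. Call $(a,b)$ \dfn{reduced} if $\min_i a_i<p$ and $\min_i b_i<p$. By Lemma~\ref{lem:standard}(2), any $L(a,b)$ can be rewritten with a reduced pair by stabilizing $L$. The resulting knot plays the role of the minimal underlying Legendrian of \cite{CEMR}.

\begin{theorem}\label{thm:normal}
Each element of $\mathcal{L}(K_{n(p,q)})$ equals $L(a,b)$ for exactly one $L\in\mathcal{L}(K)$ and one reduced pair $(a,b)$.
\end{theorem}

\begin{example}\label{ex:chekanov}
Let $K=m(5_2)$, for which $\tbb(K)=1$. Chekanov \cite{Ch} found distinct $L,L'\in\mathcal{L}(K)$ with $\tb=1$ and $\rot=0$. They satisfy $S_+L=S_+L'$ and $S_-L=S_-L'$ by \cite[Theorem~1.1]{ENV}. Take $n=2$, $q=2p+1$, $a=(p-1,p)$, and $b=(p,p-1)$. The pair $(a,b)$ is reduced, so $L(a,b)\neq L'(a,b)$ by Theorem~\ref{thm:normal}. No isotopy can exchange the labels either, since the two components have rotation numbers $-1$ and $1$. On the other hand, by Lemma~\ref{lem:standard}(2) both links have the components
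\[
  S_+^{p-1}\bigl((S_-L)_{(p,q)}\bigr)\quad\text{and}\quad S_-^{p-1}\bigl((S_+L)_{(p,q)}\bigr).
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Take $p=m+1$ in Example~\ref{ex:chekanov}.
\end{proof}

%----------------------------------------------------------
\subsection{Comparison with earlier proofs}
%----------------------------------------------------------
The substance of Theorem~\ref{thm:main} is Item~(4). The proof in \cite{CEMR} discretizes an isotopy between two tori containing the link, and follows a minimal underlying knot through the resulting convex tori. These may have any number of dividing curves and non-integral slope. The induction divides into cases according to the side of each bypass, its effect, the integrality of the slope, and the signs of certain stabilizations. Item~(1) and the permutations are taken from the proofs in \cite{DET}.

We never move a torus containing the link. We start instead with a heavily stabilized copy of $K$ in the link complement and destabilize it. To compare two ways of doing so, it is enough to understand two disjoint bypasses attached to one standard neighborhood. This takes a single inequality, given in Lemma~\ref{lem:two}.

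Several ingredients are borrowed. The existence half of Theorem~\ref{thm:normal} is the usual annulus argument of \cite{EH05,CEM,DET}. Permuting components by moving fibers of a Legendrian fibration is in the spirit of \cite[Lemma~7.11]{DET} and \cite{FM}. The cut-and-paste in Lemma~\ref{lem:topology} is the one used for Seifert surfaces in \cite{ST,Ka}, and the induction in Proposition~\ref{prop:unique} is that of Newman's lemma \cite{Ne}.

When $q/p\geq\tbb(K)+1$, we use only standard facts about convex surfaces and knot exteriors, so the knot case $n=1$ is reproved as well. This range includes all integral slopes, all greater-sloped cables when $w(K)\neq\tbb(K)$, and Theorem~\ref{thm:examples}. When $w(K)=\tbb(K)<q/p<\tbb(K)+1$, one more fact is needed, Proposition~\ref{prop:four}. We derive it from the published knot case \cite{CEM}, which is also the starting point of \cite{CEMR}. We have no independent proof of it unless $K$ is uniformly thick. Section~\ref{sec:width} shows that for these slopes it is equivalent to the classification.

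%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Greater-sloped cables}\label{sec:greater}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We use the following standard facts. For the first three, see \cite[Section~3]{Ho} and \cite{EH01}.
\begin{enumerate}
\item[(C1)] A surface whose boundary is Legendrian with negative twisting can be made convex by a small isotopy fixing the boundary. The same holds for a torus containing a Legendrian curve with non-positive twisting, keeping that curve fixed. A Legendrian curve $\gamma$ on a convex surface with dividing set $\Gamma$ has twisting $-\frac12|\gamma\cap\Gamma|$.
\item[(C2)] Let $A$ be a convex annulus with Legendrian boundary $R\cup R'$ of negative twisting. If some dividing arc has both ends on $R$, then after a small isotopy $A$ contains a bypass along $R$. Otherwise $R'$ is obtained from $R$ by zero or more stabilizations and a Legendrian isotopy, all in a neighborhood of $A$.
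\item[(C3)] Attach a bypass to the boundary of a standard neighborhood with dividing slope $t$. The new torus has either two dividing curves, or four of slope $t$. If the attaching arc lies on a ruling curve of slope $r>t$, there are two. In that case their slope is the largest Farey neighbor of $t$ in $(t,r]$ if the bypass is outside, and lies in $[r,\infty]$ if it is inside.
\item[(C4)] A tight solid torus $V$ with two dividing curves has a Legendrian core $M$ such that every Legendrian core of $V$ is Legendrian isotopic in $V$ to $M$ or to an iterated stabilization of $M$. If the dividing slope is integral, $V$ is a standard neighborhood of $M$. This follows from Honda's classification; see \cite[Proposition~3.3]{Min}.
\item[(C5)] Smoothly isotopic Legendrian knots in a contact $3$-manifold become Legendrian isotopic after suitable stabilizations \cite{FT,DG09}.
\end{enumerate}

The hypothesis on $q/p$ gives complete control over a single bypass.

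\begin{lemma}\label{lem:one}
Let $N$ be a standard neighborhood of $L\in\mathcal{L}(K)$, and let $B$ be a bypass for $\partial N$ along a ruling curve of slope $q/p$. Then $B$ lies outside $N$, and attaching it gives a standard neighborhood of a Legendrian knot $L_B$ with $\tb(L_B)=\tb(L)+1$.
\end{lemma}

\begin{proof}
Put $t=\tb(L)$. The new dividing slope $s$ is finite by tightness, and $s\leq w(K)<q/p$. So $B$ is outside by (C3), and $t<s\leq w(K)$. Hence $t+1\leq\lceil w(K)\rceil<q/p$, and (C3) gives $s=t+1$.
\end{proof}

By (C4), $L$ is a stabilization of $L_B$ inside the new neighborhood. We can now establish the properties of standard cables.

\begin{proof}[Proof of Lemma~\ref{lem:standard}]
Identify $L$ with the zero section of $(J^1(\R/\Z),\ker(dz-y\,d\theta))$, and put $\omega=2\pi(q/p-\tb(L))>0$. For small $\zeta\in\C\setminus\{0\}$, let $\gamma_\zeta$ be the $1$-jet of
\[
  \theta\mapsto\operatorname{Re}(\zeta e^{i\omega\theta}),\qquad\theta\in\R/p\Z .
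\]
This is a ruling curve of slope $q/p$ on the convex torus $z^2+(y/\omega)^2=|\zeta|^2$, whose dividing set is $\{z=0\}$. The curves $\gamma_\zeta$ and $\gamma_{\zeta'}$ coincide if $\zeta^p=(\zeta')^p$ and are disjoint otherwise. The space of $n$ distinct labeled points in a punctured disk is connected, so all permutations are realized. The curve $\gamma_\zeta$ meets the dividing set in $2(q-p\tb(L))$ points, and the torus gives it the framing $pq$. It runs $p$ times around $L$ with $d\theta>0$, so its rotation number is $p\rot(L)$. This proves (1).

For (2), put a standard neighborhood of $S_\pm L$ inside one of $L$, and join the two standard cables by $n$ disjoint convex annuli. By Lemma~\ref{lem:one}, these contain no bypass for the outer torus. By (C2), $(S_\pm L)_{n(p,q)}$ is therefore obtained from $L_{n(p,q)}$ by stabilizing its components. By \eqref{eq:invariants}, each is stabilized $p$ times, always with sign $\pm$.
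\end{proof}

Letting $\zeta\to0$ with $p=1$ also shows that, for any Legendrian knot, a ruling curve of integral slope greater than $\tb$ is Legendrian isotopic to the knot inside its standard neighborhood.

Now fix a Legendrian link $\Lambda=\Lambda_1\cup\cdots\cup\Lambda_n$ in the link type $K_{n(p,q)}$. We have $\tb(\Lambda_i)<pq$. Otherwise $\Lambda_i$ or a stabilization of it would have twisting zero on a cabling torus, and (C1) would give a solid torus with dividing slope $q/p>w(K)$.

An \dfn{axis} of $\Lambda$ is a Legendrian core of a solid torus in the knot type $K$ whose boundary contains $\Lambda$ as $n$ parallel $(p,q)$-curves. Axes exist, and a Legendrian knot that is smoothly isotopic to an axis in $S^3\setminus\Lambda$ is again an axis. For axes $L$ and $M$, write $L\preceq M$ if $L$ is obtained from $M$ by zero or more stabilizations and Legendrian isotopy, all in $S^3\setminus\Lambda$. As $\tb$ is bounded above, every axis lies below a maximal one.

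Given an axis $L$, choose disjoint standard neighborhoods $N$ of $L$ and $N_j$ of $\Lambda_j$, with ruling slopes $q/p$ and $pq$, respectively. The ruling curves of $\partial N_j$ are Legendrian isotopic to $\Lambda_j$ in $N_j$. An \dfn{$i$-annulus} is an annulus outside these neighborhoods that joins a ruling curve of $\partial N$ to a ruling curve of $\partial N_i$, matching their orientations. By the definition of an axis, there are $n$ disjoint such annuli, one for each $i$.

\begin{lemma}\label{lem:exist}
If $M$ is a maximal axis, then $\Lambda$ is Legendrian isotopic to some $M(a,b)$.
\end{lemma}

\begin{proof}
Make the $n$ disjoint annuli convex. By Lemma~\ref{lem:one} and maximality, none contains a bypass for $\partial N$. Now apply (C2) to each of them.
\end{proof}

For uniqueness we need two lemmas. The first is purely topological.

\begin{lemma}\label{lem:topology}
Suppose $K$ is not the unknot.
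\begin{enumerate}
\item Any two axes are smoothly isotopic in $S^3\setminus\Lambda$.
\item For fixed $L$, $N$, and $N_1,\ldots,N_n$, any two $i$-annuli are joined by a finite sequence of $i$-annuli in which consecutive terms are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $p=1$, a $1$-annulus shows that every axis is isotopic to the $q$-framed push-off of $\Lambda_1$. Let $p>1$. Enlarge the solid torus of an axis $L$ slightly and remove a neighborhood of $\Lambda$. This gives a Seifert fibered space $Z$ whose only exceptional fiber is $L$. Its fibers have slope $q/p$ on the outer boundary, which is incompressible. The JSJ piece adjacent to the boundary of a nontrivial knot exterior is either hyperbolic, or Seifert fibered with fibers of integral or meridional slope \cite{JS,Bu}. So $Z$ is the JSJ piece of the exterior of $\Lambda$ that meets the boundary. Both $Z$ and its fibration are unique up to isotopy, and hence so is $L$. Its orientation is fixed by the relation $[\Lambda_1]=p[L]$ in the enlarged solid torus.

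(2) Call the annuli $A$ and $A'$. After replacing $A$ by a parallel copy, we may assume that they have disjoint boundaries and meet transversely. Their cores are essential in $S^3\setminus L$, so a circle of $A\cap A'$ bounds a disk in $A$ exactly when it bounds one in $A'$. If there are such circles, let $c$ be one that is innermost in $A'$, and let $E\subset A$ and $E'\subset A'$ be the disks it bounds. Otherwise let $c$ be the circle closest to $\partial N$ in $A'$, and let $E\subset A$ and $E'\subset A'$ be the annuli between $\partial N$ and $c$.

In both cases $E'$ meets $A$ only in $c$. Push $(A\setminus E)\cup E'$ off $A$ to the side containing $E'$, keeping its boundary on ruling curves. We obtain an annulus $A''$ that is disjoint from $A$ and meets $A'$ in fewer circles. It matches orientations, since otherwise $A$, $A''$, and annuli in $\partial N$ and $\partial N_i$ would form a Klein bottle in $S^3$. Repeat until the annulus is disjoint from $A'$.
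\end{proof}

The second lemma is the key step.

\begin{lemma}\label{lem:two}
Let $N$ be a standard neighborhood of $L\in\mathcal{L}(K)$, and let $B$ and $B'$ be disjoint bypasses along distinct ruling curves of slope $q/p$. Let $V$ be the solid torus obtained by attaching both. Then either
\begin{enumerate}
\item $\partial V$ has two dividing curves, or
\item $\partial V$ has four dividing curves of slope $\tb(L)+1=w(K)$, and $q/p<\tbb(K)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=\tb(L)$ and $k=q-p(t+1)$, which is positive by Lemma~\ref{lem:one}. We obtain $V$ by attaching $B'$ to a standard neighborhood of $L_B$. So if (1) fails, (C3) says that $\partial V$ has four dividing curves of slope $t+1$. Every curve of slope $q/p$ meets them in at least $4k$ points.

The ruling curve $R$ carrying $B$ meets the dividing set of $\partial N$ in $2(k+p)$ points. Attaching $B$ changes the dividing set in a small disk around the attaching arc. Within this disk $R$ can be rerouted to cross the new dividing set once instead of three times. Attaching $B'$ changes nothing near $R$. Therefore
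\[
  4k\leq2(k+p)-2 .
\]
Thus $k<p$, that is, $q/p<t+2$. Now
\[
  t+1\leq\tbb(K)\leq w(K)\leq\lceil w(K)\rceil<q/p<t+2
\]
forces $\tbb(K)=w(K)=t+1$, which gives (2).
\end{proof}

We turn to the definition of the underlying knot. For an axis $L$, let $a_i(L)$ and $b_i(L)$ be the numbers that solve \eqref{eq:invariants} for the given components $\Lambda_i$. They may be negative. A positive stabilization of $L$ lowers every $a_i$ by $p$ and leaves the $b_i$ unchanged, and a negative one does the opposite. Call $L$ \dfn{admissible} if all these numbers are non-negative, and in that case put
\[
  \rho(L)=S_+^{\lfloor\min_ia_i(L)/p\rfloor}S_-^{\lfloor\min_ib_i(L)/p\rfloor}(L)\in\mathcal{L}(K).
\]
If $L$ is admissible and $L\preceq M$, then $M$ is admissible and $\rho(M)=\rho(L)$. For an arbitrary axis $L$, define
\[
  U(L)=\{\rho(M): M\text{ is an admissible axis and }L\preceq M\}\subset\mathcal{L}(K).
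\]
Maximal axes are admissible by Lemma~\ref{lem:exist}, so $U(L)$ is not empty. Also $U(M)\subset U(L)$ whenever $L\preceq M$.

\begin{proposition}\label{prop:unique}
If $K$ is not the unknot, then $U(L)$ has exactly one element for every axis $L$.
\end{proposition}

\begin{proof}
We use downward induction on $t=\tb(L)$. If $L$ is admissible, which includes the case $t=\tbb(K)$, then $U(L)=\{\rho(L)\}$. So suppose that $a_i(L)<0$ or $b_i(L)<0$ for some $i$. Then $\Lambda_i\notin C(L_{(p,q)})$, and by (C2) \emph{every} convex $i$-annulus yields a bypass for $\partial N$.

The set $U(L)$ is the union of the sets $U(P)$ over the axes $P\succeq L$ with $\tb(P)=t+1$. By induction each of these has one element. So it suffices to show that $U(P)=U(P')$ for any two such axes.

After Legendrian isotopies of $P$ and $P'$ in $S^3\setminus\Lambda$, we may assume that $N$ lies inside standard neighborhoods $N(P)$ and $N(P')$ that miss all the $N_j$. Extend an $i$-annulus for $P$ by a convex annulus in $N(P)\setminus N$, to get an $i$-annulus $A$ for $L$. The dividing set of the added piece has $2p$ more endpoints on $\partial N$ than on $\partial N(P)$. So we may assume that $A$ contains a bypass $B\subset N(P)$ for $\partial N$. By (C4), $L_B$ is Legendrian isotopic to $P$ in $N(P)$. Construct $A'\supset B'$ from $P'$ in the same way.

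Lemma~\ref{lem:topology}(2) gives $i$-annuli $A=A_0,A_1,\ldots,A_m=A'$ with consecutive terms disjoint. After small isotopies, each intermediate $A_j$ contains a bypass $B_j$ for $\partial N$. Set $B_0=B$, $B_m=B'$, and $L_j=L_{B_j}$. We claim that $U(L_j)=U(L_{j+1})$ for each $j$, which completes the proof.

Both $L_j$ and $L_{j+1}$ are cores of the solid torus $V\subset S^3\setminus\Lambda$ obtained by attaching $B_j$ and $B_{j+1}$ to $N$. In Case~(1) of Lemma~\ref{lem:two}, (C4) gives an axis $M$ with $L_j\preceq M$ and $L_{j+1}\preceq M$. The non-empty set $U(M)$ is contained in both $U(L_j)$ and $U(L_{j+1})$. These have one element each, so they are equal.

Case~(2) occurs only when $q/p<\tbb(K)+1$. There $L_j$ and $L_{j+1}$ have $\tb=w(K)$, so they are maximal and hence admissible. They are Legendrian isotopic in $S^3$ by Proposition~\ref{prop:four} below, so $\rho(L_j)=\rho(L_{j+1})$.
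\end{proof}

The normal form and the classification now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Existence follows from Lemmas~\ref{lem:exist} and~\ref{lem:standard}(2). Suppose that $\Lambda$ is Legendrian isotopic to both $L(a,b)$ and $L'(a',b')$, with both pairs reduced. By \eqref{eq:invariants}, it is enough to show that $L=L'$ in $\mathcal{L}(K)$.

Extending the two isotopies to contact isotopies of $S^3$, we may regard $L$ and $L'$ as axes of $\Lambda$. They are admissible, with $\rho(L)=L$ and $\rho(L')=L'$. If $K$ is not the unknot, Lemma~\ref{lem:topology}(1) and (C5), applied in $S^3\setminus\Lambda$, give an axis $L_0$ below both. Then $L,L'\in U(L_0)$, and Proposition~\ref{prop:unique} gives $L=L'$.

Suppose $K$ is the unknot. Since $\tb\pm\rot$ is odd for every Legendrian knot, \eqref{eq:invariants} gives $a_i\equiv a_i'$ and $b_i\equiv b_i'$ modulo $p$, with $a_i-a_i'$ and $b_i-b_i'$ independent of $i$. Both pairs are reduced, so they are equal. Hence $L$ and $L'$ have the same $\tb$ and $\rot$, and these determine a Legendrian unknot \cite{EF}.
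\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every link in $\mathcal{L}(K_{n(p,q)})$ has the form $L(a,b)$. For fixed $L$, the classical invariants of the components determine $(a,b)$. This proves (2) and (3), and the last assertion follows from Lemma~\ref{lem:standard}(1).

By Lemma~\ref{lem:standard}(2), $C(L''_{n(p,q)})\subset C(L_{n(p,q)})$ whenever $L''\in C(L)$. This proves (1) and the inclusion $\supset$ in (4). For the other inclusion, suppose $L(a,b)=L'(a',b')$ and rewrite both sides with reduced pairs. This replaces $L$ and $L'$ by elements of $C(L)$ and $C(L')$, which coincide by Theorem~\ref{thm:normal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cables with slope just above the width}\label{sec:width}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
It remains to treat Case~(2) of Lemma~\ref{lem:two}. In this section, therefore, $w=w(K)$ is an integer and $w<q/p<w+1$. We quote the following part of \cite[Theorem~1.7]{CEM}: if $q/p>\lceil w(K)\rceil$ is not an integer and $0\leq a,b<p$, then the Legendrian knot $S_+^aS_-^b(L_{(p,q)})$ determines $L\in\mathcal{L}(K)$.

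\begin{proposition}\label{prop:four}
Let $V$ be a solid torus in the knot type $K$ whose boundary is convex with four dividing curves of slope $w$. Any two Legendrian cores $M$ and $M'$ of $V$ with $\tb=w$ are Legendrian isotopic in $S^3$.
\end{proposition}

\begin{proof}
If $K$ is uniformly thick, then by definition $V$ thickens to a standard neighborhood of a Legendrian knot with $\tb=w$, and (C4) applies.

In general, put $k=q-pw$, so that $0<k<p$. Arrange that $\partial V$ is ruled by curves of slope $q/p$, and let $\Lambda$ consist of $n$ of them. Each has $\tb=pq-2k$, whereas $\tb(M_{(p,q)})=pq-k$. Join $\Lambda$ to $M_{n(p,q)}$ by disjoint convex annuli in $V$. These contain no bypass for the neighborhood of $M$, since by Lemma~\ref{lem:one} a bypass would give a knot with $\tb=w+1$. By (C2), $\Lambda=M(a,b)$ with $a_i+b_i=k$ for all $i$. Likewise $\Lambda=M'(a',b')$ with $a_i'+b_i'=k$. Since $k<p$, the quoted result applied to $\Lambda_1$ gives $M=M'$.
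\end{proof}

\begin{remark}
The pairs $(a,b)$ and $(a',b')$ in this proof are reduced. So Theorem~\ref{thm:normal}, or Theorem~\ref{thm:main}(4), for any one $n$ and any one slope in $(w,w+1)$ implies Proposition~\ref{prop:four}. For these slopes the classification is thus equivalent to the proposition.
\end{remark}

\begin{remark}
Proposition~\ref{prop:four} is not a general property of solid tori. Dynnikov and Shastin \cite[Theorem~2.1]{DS} exhibit non-isotopic Legendrian knots that cobound an annulus along which both have twisting zero. Make that annulus convex and Legendrian realize a core of each region between its dividing curves. Some two consecutive curves are then non-isotopic, and they are cores of a solid torus with four dividing curves of slope equal to their $\tb$. So a proof of the proposition must use the hypothesis that the slope is $w(K)$. In \cite{CEMR} the corresponding point is the case of an inward bypass that changes the number of dividing curves, where the $I$-invariant layer used in the argument is not available if that number decreases. A direct proof of Proposition~\ref{prop:four} would be of interest.
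\end{remark}

\end{document}
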